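\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage[margin=2.3cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\BoA}{\mathbf{A}}
\newcommand{\BoN}{\mathbf{N}}
\newcommand{\BoQ}{\mathbf{Q}}
\newcommand{\BoZ}{\mathbf{Z}}
\newcommand{\bfU}{\mathbf{U}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\FL}{\mathfrak{L}}
\newcommand{\FM}{\mathfrak{M}}
\newcommand{\frakg}{\mathfrak{g}}
\newcommand{\frakm}{\mathfrak{m}}
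\newcommand{\frakn}{\mathfrak{n}}
\newcommand{\SA}{\mathscr{A}}
\newcommand{\SB}{\mathscr{B}}
\newcommand{\tA}{\widetilde{\mathscr{A}}}
\newcommand{\tB}{\widetilde{\mathscr{B}}}
\newcommand{\tQ}{\tilde{Q}}
\newcommand{\rmH}{\mathrm{H}}
\newcommand{\BGm}{\mathrm{B}\mathbf{G}_{\mathrm{m}}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\JH}{\mathtt{JH}}
\newcommand{\act}{\mathrm{act}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\pH}{{}^{\mathfrak{p}}\!\mathcal{H}}
\newcommand{\ptau}{{}^{\mathfrak{p}}\!\tau}

\title[Less perverse degenerations of CoHAs by a degree count]
{Less perverse degenerations of CoHAs of $2$-Calabi--Yau categories by a degree count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hennecart and Jindal proved that the less perverse filtration degenerates the
cohomological Hall algebra of a $2$-Calabi--Yau category to the enveloping algebra
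of the current algebra of its BPS Lie algebra. Their proof relies on a
factorization coproduct. We give a short proof with no coproduct. For a
preprojective algebra, comparing the perverse and less perverse degrees of a PBW
monomial shows that currents are closed under the degenerate bracket. An evaluation
homomorphism, obtained from scalar automorphisms, then computes the bracket. The
argument runs directly on sheaves, and the general and torus-equivariant cases
follow by applying faithful functors.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
The cohomological Hall algebra (CoHA) $\CA_{\Pi_Q}$ of the preprojective algebra of
a quiver $Q$ carries two geometric filtrations. Dimensional reduction \cite{Dav17}
identifies it with the Kontsevich--Soibelman CoHA \cite{KS11} of the triple quiver,
and so gives it the \emph{perverse filtration} of Davison and Meinhardt \cite{DM20}.
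The associated graded algebra is supercommutative. The moduli space of semisimple
$\Pi_Q$-modules gives Davison's \emph{less perverse filtration} $\FL$ \cite{Dav20},
which also exists for more general $2$-Calabi--Yau categories \cite{Dav21,DHS22}.
Its lowest piece is the enveloping algebra of the BPS Lie algebra \cite{DHS23}.

The whole associated graded algebra for $\FL$ was determined by Hennecart and Jindal
\cite{HJ26}. They first show that the space of currents $\frakn[u]$, where $\frakn$
is the BPS Lie algebra, is closed under commutators. For this they use a
cocommutative coproduct, built from analytic open substacks on which the eigenvalues
of the extra loops are separated (see \cite{Dav22,Jin24}, and \cite{DHKSV26} for a
general construction), together with the Milnor--Moore theorem. They then compute
the bracket by induction, using an action of the Heisenberg algebra. Finally they
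pass from global sections back to sheaves. In this paper we show that playing the
two filtrations against each other makes this machinery unnecessary.

\subsection{Main results}
We reprove Theorems 1.1--1.3 of \cite{HJ26}. All Hall products carry the usual sign
twist $\psi$. Let $u$ be the first Chern class of a positive determinant line
bundle, and let $\abs{a}\neq0$ be its weight on objects of class $a\neq 0$. If
$\frakn$ is a Lie algebra graded by nonzero classes, we give
$\frakn[u]=\frakn\otimes\rmH^*(\BGm)$ the bracket
\begin{equation}\label{eq:twisted}
 [xu^m,yu^n]=\frac{\abs{a}^m\abs{b}^n}{\abs{a+b}^{m+n}}\,[x,y]u^{m+n},
 \qquad x\in\frakn_a,\ y\in\frakn_b .
\end{equation}
In the variable $t=u/\abs{a}$ this is the ordinary current bracket
$[xt^m,yt^n]=[x,y]t^{m+n}$. The same definition applies to Lie algebra objects in
perverse sheaves.

\begin{theorem}[=Corollary \ref{cor:preproj}+Proposition \ref{prop:subspace}]
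\label{thm:A}
For any quiver $Q$, the natural map $\frakn_{\Pi_Q}[u]\to\Gr^{\FL}\CA_{\Pi_Q}$ is a
morphism of Lie algebras for the bracket \eqref{eq:twisted}, and it induces an
isomorphism of algebras
\[
 \bfU(\frakn_{\Pi_Q}[u])\cong\Gr^{\FL}\CA_{\Pi_Q}.
\]
The subspace $\frakn_{\Pi_Q}[u]\subseteq\CA_{\Pi_Q}$ is the same for all choices of
the line bundle.
\end{theorem}

For a $2$-Calabi--Yau category $\CC$, we write $\SA_\CC$ for the sheafified CoHA and
$\SB_\CC$ for the BPS sheaf.

\begin{theorem}[=Theorem \ref{thm:2CY}+Corollary \ref{cor:2CY}]\label{thm:B}
Let $\CC$ be as in \S\ref{ss:2CY}. The subobject $\SB_\CC[u]\subseteq\pH(\SA_\CC)$
is closed under the commutator, which is given on it by \eqref{eq:twisted}. The
resulting morphisms of algebras
\[
 \bfU(\SB_\CC[u])\to\pH(\SA_\CC),\qquad \bfU(\frakn_\CC[u])\to\Gr^{\FL}\CA_\CC
\]
are isomorphisms.
\end{theorem}

\begin{theorem}[=Theorem \ref{thm:T}]\label{thm:C}
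Let a torus $T$ rescale the arrows of the double quiver $\overline{Q}$, keeping the
preprojective relation homogeneous, and let $R=\rmH^*(\mathrm{B}T)$. Then
$\bfU_R(\frakn_{\Pi_Q}[u]\otimes R)\cong\Gr^{\FL}\CA^T_{\Pi_Q}$ as $R$-algebras,
where the bracket is the $R$-linear extension of \eqref{eq:twisted}.
\end{theorem}

Here is the argument for $\Pi_Q$ in terms of elements. A PBW monomial
$(x_1t^{n_1})\cdots(x_kt^{n_k})$ has
\[
 \text{perverse degree }\ k+2\textstyle\sum n_i,\qquad
 \text{less perverse degree }\ 2\textstyle\sum n_i .
\]
Put $N=m+n$. By supercommutativity, $[xt^m,yt^n]$ has perverse degree at most
$2N+1$. Every monomial occurring in it therefore has $\sum n_i<N$, or else has $k=1$
and $n_1=N$. So $[xt^m,yt^n]=wt^N$ in $\Gr^{\FL}$ for some $w\in\frakn$. Scalar
automorphisms provide an algebra homomorphism $\Gr^{\FL}\to\FL^0$ that sets $t=1$,
and applying it gives $w=[x,y]$.

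For $m=n=0$, the degree count is the argument by which Davison and Meinhardt define
the BPS Lie bracket \cite[Corollary 6.11]{DM20}. The coaction of scalar
automorphisms comes from \cite[\S4]{Dav22}. Its linear coefficient is the lowering
operator used in \cite{HJ26}, whereas we use its leading coefficient. Jindal and
Negu\c{t} \cite{JN26} describe the perverse filtration for zero potential through
degrees under translations of this kind. Hennecart \cite{Hen26} compares the less
perverse and cohomological degrees for $\BoA^2$, taking the coproduct as an input.
The passage from quivers to general categories through Ext-quivers is the method of
\cite{DHS22,DHS23}, and is also the one used in \cite{HJ26}.

The results we quote are stated in \S\ref{sec:background} and in Theorems
\ref{thm:local} and \ref{thm:Tinput}. All of them predate \cite{HJ26} and are also
used there. The coproduct does give something more, namely that
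$\frakn_{\Pi_Q}[u]$ is closed under the commutator \emph{before} degenerating. That
fact is not part of the three theorems, and we neither use nor reprove it.

\subsection{Conventions and Notations}
\begin{enumerate}
\item Stacks are complex, sheaves have rational coefficients, and functors are
derived. Complexes are constructible and bounded below on each component. We write
$\rmH^*(\BGm)=\BoQ[z]$.
\item On a moduli space $\CM$ with finite direct sum map $\oplus$, we put
$K\boxdot K'=\oplus_*(K\boxtimes K')$. This product is perverse exact and
symmetric, with Koszul signs. The functor $\pH(K)=\bigoplus_i\pH^i(K)[-i]$ is
symmetric monoidal, with values in graded perverse sheaves. We say that $K$
\emph{lies in degree $i$} if $K[i]$ is perverse.
\item For a variable $t$ of degree $2$, we write $K[t]=\bigoplus_{n\geq0}K[-2n]$.
\item Given a morphism from $K$ to an algebra $A$, the \emph{PBW map}
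$\Sym(K)\to A$ multiplies symmetric tensors in $A$.
\end{enumerate}

\section{Cohomological Hall algebras and BPS sheaves}\label{sec:background}

\subsection{$2$-Calabi--Yau categories}\label{ss:2CY}
We work in the setting of \cite{DHS22,DHS23}, as recalled in \cite[\S6.1]{HJ26}.
Thus $\CC$ is a finite length abelian category whose stack of objects $\FM_\CC$ is
an Artin stack, open in the stack of objects of an ambient dg-category, and:
\begin{enumerate}
\item taking the middle term of a short exact sequence is proper and representable;
\item the components of $\FM_\CC$ have the resolution property, and $\mathrm{RHom}$
is represented on them by complexes of vector bundles;
\item there is a good moduli scheme $\JH\colon\FM_\CC\to\CM_\CC$, on which $\oplus$
is finite;
\item finite collections of simple objects generate right $2$-Calabi--Yau
dg-categories;
\item there is a positive determinant line bundle. In particular, its first Chern
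class $u$ restricts nontrivially to the scalar automorphisms of every nonzero
object.
\end{enumerate}
Finite-dimensional $\Pi_Q$-modules are an example, for every $Q$.

Fix a bilinear form $\psi$ modulo $2$ on $\pi_0(\FM_\CC)$ whose symmetrization is
the Euler form. The sheafified CoHA is
$\SA_\CC=\JH_*\mathbb{D}\BoQ^{\vir}_{\FM_\CC}$, with product $\frakm$ twisted by
$(-1)^{\psi}$. We put $\CA_\CC=\rmH^*(\SA_\CC)$ and
$\FL^i\CA_\CC=\rmH^*(\ptau^{\leq i}\SA_\CC)$. The BPS sheaf is a Lie subalgebra
$\SB_\CC\subseteq\pH^0(\SA_\CC)$, zero in class $0$, and
$\frakn_\CC=\rmH^*(\SB_\CC)$.

\begin{theorem}[\cite{Dav21,DHS23}; \cite{Dav20} for $\Pi_Q$]\label{thm:PBW}
The complex $\SA_\CC$ is a direct sum of shifted simple perverse sheaves, with
$\pH^i(\SA_\CC)=0$ for $i<0$. The PBW map $\Sym(\SB_\CC[u])\to\SA_\CC$ is an
isomorphism.
\end{theorem}

In particular the perverse cohomology is concentrated in even degrees, the
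truncations split, and $\Gr^{\FL}\CA_\CC=\rmH^*(\pH(\SA_\CC))$ as algebras. We write
$[-,-]$ for the commutator of $\pH(\SA_\CC)$ and for its restriction to $\SB_\CC$.

\subsection{Classes of weight one}
Tensoring with line bundles defines an action
$\act\colon\BGm\times\FM_\CC\to\FM_\CC$. On a connected component $\FM_{\CC,a}$, the
K\"unneth formula gives $\act^*v=v+wz$ for each $v\in\rmH^2(\FM_{\CC,a})$. The
number $w\in\BoQ$ is the \emph{weight} of $v$. It can be computed on the scalar
automorphisms of any one point.

A \emph{normalized class} $t$ is a choice of a class of weight $1$ on each component
$a\neq0$. For example, $u/\abs{a}$ is normalized. Multiplication by $t^n$ gives a
morphism $\SB_\CC\to\SA_\CC[2n]$, and hence a morphism of perverse sheaves
\[
 \iota^t_n\colon\SB_\CC\to\pH^{2n}(\SA_\CC).
\]
Here $\iota_0=\iota^t_0$ is the inclusion. Our goal is the following statement:
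\begin{equation}\label{eq:star}
 \iota_n=\iota_n^t\ \text{ is independent of $t$, \quad and }\quad
 [-,-]\circ(\iota_m\boxdot\iota_n)=\iota_{m+n}\circ[-,-]
 \ \text{ for all } m,n\geq 0. \tag{$\star$}
\end{equation}
Substituting $u=\abs{a}t$ turns the second identity into \eqref{eq:twisted}.

\subsection{The triple quiver and dimensional reduction}
Let $\tQ$ be obtained from $\overline{Q}$ by adding a loop $\omega_i$ at each
vertex. Put $\omega=\sum\omega_i$ and
$\tilde W=\omega\sum_{\alpha\in Q_1}[\alpha,\alpha^*]$. On $\CM_{\tQ}$, the complex
$\JH_*\BoQ^{\vir}_{\FM_{\tQ}}$ is an algebra. Its product is $(-1)^\psi p_*q^*$,
where
\begin{equation}\label{eq:corr}
 \FM_{\tQ}\times\FM_{\tQ}\xleftarrow{\ q\ }\mathfrak{Exact}_{\tQ}
 \xrightarrow{\ p\ }\FM_{\tQ}
\end{equation}
is the usual correspondence of smooth stacks, with $p$ proper. Applying vanishing
cycles, which are monoidal by the Thom--Sebastiani theorem, gives the critical CoHA
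$\tA=\varphi_{\mathrm{Tr}\tilde W}\JH_*\BoQ^{\vir}_{\FM_{\tQ}}$. Let
$\tB=\bigoplus_{\dd\neq0}\ptau^{\leq1}\tA_{\dd}$.

The stacks $\FM_{\tQ,\dd}$ and $\FM_{\Pi_Q,\dd}$ are quotients of cones by
$\GL_\dd$, so both have cohomology $\rmH^*(\mathrm{B}\GL_\dd)$. They therefore have
the same normalized classes. Let $s$ be the normalized class obtained from the
character $\prod_i\det(g_i)$ of $\GL_\dd$.

\begin{theorem}[{\cite[Theorem C and \S6]{DM20}}]\label{thm:DM}
The complex $\tB$ lies in degree $1$, the PBW map $\Sym(\tB[s])\to\tA$ is an
isomorphism, and the algebra $\pH(\tA)$ is supercommutative.
\end{theorem}

Let $\pi\colon\CM_{\tQ}\to\CM_{\overline{Q}}$ forget the loops $\omega_i$. It is a
morphism of monoids, so $\pi_*$ is symmetric monoidal. We regard sheaves on
$\CM_{\Pi_Q}$ as sheaves on $\CM_{\overline{Q}}$.

\begin{theorem}[{\cite[Appendix A]{Dav17}, \cite[Lemma 4.1]{Dav16},
\cite{Dav20,DHS22,DHS23}}]\label{thm:DR}
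With the standard normalization of signs, dimensional reduction is an isomorphism of
algebras $\pi_*\tA\cong\SA_{\Pi_Q}$. It is linear over
$\rmH^*(\mathrm{B}\GL_\dd)$ and identifies $\pi_*\tB$ with $\SB_{\Pi_Q}$. Moreover
$\tB\cong l_*(\SB_{\Pi_Q}\boxtimes\BoQ_{\BoA^1})$, where
$l\colon\CM_{\overline{Q}}\times\BoA^1\to\CM_{\tQ}$ lets $\omega$ act by a scalar.
\end{theorem}

Thus $\tB$ lies in degree $1$, while $\pi_*\tB$ lies in degree $0$. This discrepancy
drives the proof.

\section{Less perverse degeneration for preprojective algebras}

In this section we write $\SA=\SA_{\Pi_Q}$, $\SB=\SB_{\Pi_Q}$ and
$\frakn=\frakn_{\Pi_Q}$.

\subsection{The degree count}
By Theorem \ref{thm:DM} we have $\tA=\bigoplus_{k,j}S_{k,j}$, where $S_{k,j}$ is the
part of $\Sym^k(\tB[s])$ of total degree $j$ in $s$.

\begin{lemma}\label{lem:count}
Let $\dd\neq0$, and let $f\colon K\to\tA_\dd$ be a morphism that factors through
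$\ptau^{\leq2N+1}\tA_\dd$. Then the image of $\pH^{2N}(\pi_*f)$ is contained in
$\iota_N^s(\SB)$.
\end{lemma}
\begin{proof}
The complex $S_{k,j}$ is a summand of a sum of copies of $\tB^{\boxdot k}[-2j]$. So
$S_{k,j}$ lies in degree $k+2j$, and $\pi_*S_{k,j}$ lies in degree $2j$. Since
$\dd\neq0$, the truncation $\ptau^{\leq2N+1}\tA_\dd$ is the sum of the
$S_{k,j,\dd}$ with $k\geq1$ and $k+2j\leq2N+1$. The functor $\pH^{2N}\pi_*$ kills
those with $j\neq N$. The only one left is $S_{1,N,\dd}$, and it maps onto
$\iota^s_N(\SB_\dd)$.
\end{proof}

\subsection{The evaluation morphism}

\begin{lemma}\label{lem:eval}
There are morphisms $\varepsilon_N\colon\pH^{2N}(\SA)\to\pH^0(\SA)$ such that
\[
 \varepsilon_{m+n}\circ\frakm=\frakm\circ(\varepsilon_m\boxdot\varepsilon_n)
 \qquad\text{and}\qquad \varepsilon_N\circ\iota^t_N=\iota_0
\]
for every normalized class $t$. In particular, $\varepsilon_N$ is injective on
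$\iota_N^s(\SB)$.
\end{lemma}
\begin{proof}
The action of $\BGm$ on $\FM_{\tQ}$ preserves the fibres of $\JH$. Pullback along it
is therefore a morphism
$\JH_*\BoQ^{\vir}\to\JH_*\BoQ^{\vir}\otimes\BoQ[z]$. The maps $p$ and $q$ in
\eqref{eq:corr} are $\BGm$-equivariant, for the diagonal action on the product. So
$\act^*$ commutes with $q^*$, and it commutes with $p_*$ by smooth base change. Our
morphism is thus multiplicative. Applying
$\pi_*\varphi_{\mathrm{Tr}\tilde W}$, we obtain a morphism of algebras
\[
 \rho=\sum_{j\geq 0}\rho_jz^j\colon\SA\to\SA\otimes\BoQ[z],
 \qquad \rho_j\colon\SA\to\SA[-2j].
\]
We have $\rho_0=\mathrm{id}$. In nonzero dimension vectors we also have
$\rho\circ t=(t+z)\circ\rho$, because $\act^*t=t+z$.

Since $\SA$ has no negative perverse cohomology, $\rho_j$ vanishes on
$\pH^{2N}(\SA)$ for $j>N$. Let $\varepsilon_N$ be the morphism induced by $\rho_N$.
On $\pH^{2m}(\SA)\boxdot\pH^{2n}(\SA)$, the only surviving term of
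\[
 \rho_{m+n}\circ\frakm=\sum_{i+j=m+n}\frakm\circ(\rho_i\boxdot\rho_j)
\]
is the one with $(i,j)=(m,n)$. This is the first identity. On $\pH^{2N}(\SA)$, the
relation $\rho_{N+1}t=t\rho_{N+1}+\rho_N$ reads
$\varepsilon_{N+1}t=\varepsilon_N$. As $\varepsilon_0=\mathrm{id}$, the second
identity follows.
\end{proof}

\subsection{The less perverse associated graded}

\begin{theorem}\label{thm:preproj}
The statement \eqref{eq:star} holds for $\Pi_Q$.
\end{theorem}
\begin{proof}
The morphism $t^N\colon\tB[-2N]\to\tA$ factors through $\ptau^{\leq2N+1}\tA$,
because its source lies in degree $2N+1$. By Lemma \ref{lem:count}, $\iota_N^t$
takes values in $\iota_N^s(\SB)$. Since
$\varepsilon_N\iota_N^t=\iota_0=\varepsilon_N\iota_N^s$, we get
$\iota_N^t=\iota_N^s$ by Lemma \ref{lem:eval}.

Now let $N=m+n$, and let $c\colon\tB[-2m]\boxdot\tB[-2n]\to\tA$ be the commutator of
$s^m\tB$ with $s^n\tB$. Its source lies in degree $2N+2$, and $\pH^{2N+2}(c)=0$ by
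supercommutativity of $\pH(\tA)$. Hence $c$ factors through $\ptau^{\leq2N+1}\tA$.
By Lemma \ref{lem:count}, the morphism
$\pH^{2N}(\pi_*c)=[-,-]\circ(\iota_m\boxdot\iota_n)$ takes values in
$\iota_N(\SB)$. Lemma \ref{lem:eval} gives
\[
 \varepsilon_N\circ[-,-]\circ(\iota_m\boxdot\iota_n)
 =[-,-]\circ(\iota_0\boxdot\iota_0)
 =\varepsilon_N\circ\iota_N\circ[-,-],
\]
and $\varepsilon_N$ is injective on $\iota_N(\SB)$.
\end{proof}

The next lemma is standard. We apply it to graded vector spaces, graded modules and
graded perverse sheaves.

\begin{lemma}\label{lem:env}
Let $\frakg\to A$ be a morphism of Lie algebras into an associative algebra. If the
PBW map $\Sym(\frakg)\to A$ is an isomorphism, then so is $\bfU(\frakg)\to A$.
\end{lemma}
\begin{proof}
The PBW map factors as $\Sym(\frakg)\to\bfU(\frakg)\to A$. The first arrow is an
epimorphism, by reordering monomials. It is also a monomorphism, since the composite
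is. So both arrows are isomorphisms.
\end{proof}

\begin{corollary}\label{cor:preproj}
We have $\bfU(\SB[u])\cong\pH(\SA)$ and
$\bfU(\frakn[u])\cong\Gr^{\FL}\CA_{\Pi_Q}$, for the bracket \eqref{eq:twisted}.
\end{corollary}
\begin{proof}
By \eqref{eq:star}, $\SB[u]\to\pH(\SA)$ is a morphism of Lie algebras. By Theorem
\ref{thm:PBW}, its PBW map is an isomorphism. Both properties survive taking global
sections, so Lemma \ref{lem:env} applies in both cases.
\end{proof}

\subsection{Independence of the determinant line bundle}
Theorem \ref{thm:preproj} shows that the image of $\frakn[u]$ in
$\Gr^{\FL}\CA_{\Pi_Q}$ does not depend on $u$. In \cite{HJ26}, the same is deduced
from the coproduct for the subspace of $\CA_{\Pi_Q}$ itself. We give a direct
argument, which is not needed in the later sections. It is a variant of the use of
supports to show that BPS classes are primitive \cite{Dav22}.

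\begin{proposition}\label{prop:subspace}
For every normalized class $t$, we have $\frakn[t]=\frakn[s]$ inside $\CA_{\Pi_Q}$.
\end{proposition}
\begin{proof}
Fix $\dd\neq0$. Let $Z\subseteq\CM_{\tQ,\dd}$ be the closed locus where $\omega$ has
a single eigenvalue, and let $I$ be the image of
$\rmH^*_Z(\tA_\dd)\to\rmH^*(\tA_\dd)$. The class $t$ acts by a morphism of
complexes, so it preserves $I$.

We compute $I$ one summand at a time. By Theorem \ref{thm:DR}, $S_{1,j}$ is
supported on $Z$. For $k\geq2$, the complex $\tB^{\boxdot k}$ is the direct image of
$\SB^{\boxtimes k}\boxtimes\BoQ_{\BoA^k}$ under a finite map. The preimage of $Z$
under this map is cut out by the small diagonal $\Delta\subset\BoA^k$. The map
$\rmH^*_\Delta(\BoA^k)\to\rmH^*(\BoA^k)$ vanishes, as its source is concentrated in
degree $2k-2>0$. By the K\"unneth formula, $S_{k,j}$ contributes nothing to $I$.
Hence $I=\frakn_\dd[s]$.

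It follows that $\frakn_\dd[t]\subseteq\frakn_\dd[s]$. For $x\in\frakn_\dd$, Theorem
\ref{thm:preproj} gives
$xt^N-xs^N\in I\cap\FL^{2N-1}=\bigoplus_{j<N}\frakn_\dd s^j$. The reverse inclusion
follows by induction on $N$.
\end{proof}

\section{Less perverse degeneration for $2$-Calabi--Yau categories}

\subsection{Restriction to Ext-quivers}
Let $F=(F_1,\dots,F_r)$ be pairwise non-isomorphic simple objects of $\CC$. For
$\ee\in\BoN^r$, let $i_\ee$ be the inclusion of the point
$x_\ee=\bigoplus F_j^{\oplus e_j}$ in $\CM_\CC$, and put
\[
 \Gamma_F(K)=\bigoplus_{\ee\in\BoN^r}\rmH^*(i_\ee^!K).
\]
Every direct summand of $x_\ee$ is some $x_{\ee'}$, so $\Gamma_F$ is symmetric
monoidal by base change. The Ext-quiver of $F$ is the double of a quiver $Q$. Let
$\Gamma_0$ be the corresponding functor for the vertex simples of $\Pi_Q$. We twist
$\SA_{\Pi_Q}$ by the pullback of $\psi$.

\begin{theorem}[{\cite{Dav21}, \cite[Corollary 7.3]{DHS22},
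\cite[Lemma 8.6]{DHS23}}]\label{thm:local}
For each $\ee$, the morphisms $\JH_\CC$ near $x_\ee$ and $\JH_{\Pi_Q}$ near
$0\in\CM_{\Pi_Q,\ee}$ become isomorphic on a common \'etale neighbourhood,
compatibly with the identification of both stabilizers with $\GL_\ee$. The resulting
identifications of fibres give an isomorphism of algebras
$\theta\colon\Gamma_F(\SA_\CC)\cong\Gamma_0(\SA_{\Pi_Q})$, which takes
$\Gamma_F(\SB_\CC)$ to $\Gamma_0(\SB_{\Pi_Q})$.
\end{theorem}

\subsection{The sheafified less perverse associated graded}

\begin{theorem}\label{thm:2CY}
The statement \eqref{eq:star} holds for every $\CC$ as in \S\ref{ss:2CY}.
\end{theorem}
\begin{proof}
Both assertions in \eqref{eq:star} say that a certain morphism $f$ between
semisimple perverse sheaves is zero. Such an $f$ is a split surjection onto its
image followed by a split injection, so $\Gamma_F(f)$ has image
$\Gamma_F(\operatorname{im}f)$. A nonzero perverse sheaf has a nonzero costalk at
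some point, and every point of $\CM_\CC$ is of the form $x_\ee$ for some $F$. It
therefore suffices to prove \eqref{eq:star} after applying each $\Gamma_F$.

\'Etale pullback is perverse exact, so $\theta$ matches the filtrations induced by
perverse truncation. The truncations split, so the associated graded of $\theta$ is
an isomorphism of algebras
\[
 \Gamma_F(\pH(\SA_\CC))\cong\Gamma_0(\pH(\SA_{\Pi_Q})).
\]
Let $t$ be a normalized class on $\FM_\CC$. The space $\rmH^*(i_\ee^!\SA_\CC)$ is
the shifted Borel--Moore homology of $\JH_\CC^{-1}(x_\ee)$, and $t$ acts on it
through its restriction to this fibre. The fibre is identified with
$\JH_{\Pi_Q}^{-1}(0)$, the quotient of a cone by $\GL_\ee$. Its cohomology is thus
$\rmH^*(\mathrm{B}\GL_\ee)=\rmH^*(\FM_{\Pi_Q,\ee})$. So the restrictions of $t$ come
from a class $t'$ on $\FM_{\Pi_Q}$, and $t'$ is normalized because weights are
computed on stabilizers. Then $\theta\circ t=t'\circ\theta$, so the displayed
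isomorphism identifies $\Gamma_F(\iota_n^t)$ with $\Gamma_0(\iota_n^{t'})$. We
conclude by applying $\Gamma_0$ to Theorem \ref{thm:preproj}.
\end{proof}

\begin{remark}
As in \cite{HJ26}, there is no need to assume that $\frakm$ is associative. The
associator of $\pH(\frakm)$ is another morphism between semisimple perverse sheaves
that is killed by every $\Gamma_F$.
\end{remark}

\begin{corollary}\label{cor:2CY}
We have $\bfU(\SB_\CC[u])\cong\pH(\SA_\CC)$ and
$\bfU(\frakn_\CC[u])\cong\Gr^{\FL}\CA_\CC$, for the bracket \eqref{eq:twisted}.
\end{corollary}
\begin{proof}
Combine Theorem \ref{thm:2CY}, Theorem \ref{thm:PBW} and Lemma \ref{lem:env}, as in
Corollary \ref{cor:preproj}.
\end{proof}

If $\imath$ is the inclusion of a saturated submonoid of $\CM_\CC$, the symmetric
monoidal functor $\rmH^*(\imath^!-)$ may replace global sections in this proof. This
recovers the versions for nilpotent CoHAs in \cite{HJ26}.

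\section{The deformed cohomological Hall algebra}

Let $T$ and $R$ be as in Theorem \ref{thm:C}. The algebra $\SA_{\Pi_Q}$, its BPS
sheaf and the class $u$ have $T$-equivariant lifts $\SA^T$, $\SB^T$ and $u$. An
equivariant complex is called perverse when its underlying complex is. Put
$\frakn^T=\rmH^*_T(\SB^T)$ and $\CA^T_{\Pi_Q}=\rmH^*_T(\SA^T)$, the latter filtered
by perverse truncation as before.

\begin{theorem}[{\cite[Proposition 11.13]{DHS23}}]\label{thm:Tinput}
There is an isomorphism of $R$-linear Lie algebras
$\frakn^T\cong\frakn_{\Pi_Q}\otimes R$.
\end{theorem}

\begin{theorem}\label{thm:T}
For the bracket \eqref{eq:twisted}, we have
\[
 \bfU(\SB^T[u])\cong\pH(\SA^T)\qquad\text{and}\qquad
 \bfU_R(\frakn_{\Pi_Q}[u]\otimes R)\cong\Gr^{\FL}\CA^T_{\Pi_Q}.
\]
\end{theorem}
\begin{proof}
Forgetting the $T$-action is perverse exact, symmetric monoidal and conservative,
and it is faithful on perverse sheaves. By faithfulness and Theorem
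\ref{thm:preproj}, $\SB^T[u]\to\pH(\SA^T)$ is a morphism of Lie algebras. By
conservativity and Theorem \ref{thm:PBW}, $\Sym(\SB^T[u])\to\SA^T$ is an
isomorphism. Lemma \ref{lem:env} gives the first claim.

The PBW isomorphism also splits the truncations of $\SA^T$, so
$\Gr^{\FL}\CA^T_{\Pi_Q}=\rmH_T^*(\pH(\SA^T))$. Since $\frakn^T$ is free over $R$,
the K\"unneth formula shows that the PBW map
$\Sym_R(\frakn^T[u])\to\Gr^{\FL}\CA^T_{\Pi_Q}$ is an isomorphism. The second claim
now follows from Lemma \ref{lem:env} and Theorem \ref{thm:Tinput}.
\end{proof}

\end{document}
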